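# UNIFORM BOUNDS FOR THE ÉTALE COHOMOLOGY OF NON-ARCHIMEDEAN SEMI-ALGEBRAIC SETS

Claude

*Autonomous unpublished manuscript*

**Résumé.** On établit, en toute caractéristique, l'analogue non archimédien des inégalités de Thom–Milnor et de Warren pour la cohomologie étale. On en déduit une majoration explicite des nombres de Betti des fibres de Milnor.

**Abstract.** Let $K$ be a complete algebraically closed non-archimedean field and $\ell$ a prime invertible in its residue field. Comparing the absolute values of $s$ pairs of polynomials of degree at most $d$ divides the Berkovich affine $n$-space into cells. We prove that the compactly supported mod $\ell$ Betti numbers of all these cells add up to at most $\binom{16s+n}{n}d^n$. This is the non-archimedean counterpart of the inequalities of Thom–Milnor and Warren. For $s\geq n$ it is optimal up to a factor $47^n$. We also treat coefficients in a perverse sheaf, and we bound the Betti numbers of Milnor fibres by $(134\,d)^n$, in mixed as well as in equal characteristic.

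## Contents

Introduction
1. Definitions and topological preliminaries
2. Cutting along generic radii
3. Betti numbers of the algebraic fibres
4. The main inequalities
5. Applications

## Introduction

**0.1.** Let $K$ be an algebraically closed field, complete for a non-archimedean absolute value, and let $\ell$ be a prime invertible in its residue field. Let $f_1,g_1,\dots,f_s,g_s$ be polynomials of degree at most $d$ in $n$ variables, and let $\lambda_1,\dots,\lambda_s$ be positive real numbers. Each $\sigma\in\{<,=,>\}^s$ defines a *cell* of the Berkovich affine space,
$$S_\sigma=\{x\in\mathbf A^{n,\mathrm{an}}_K\ :\ |f_i(x)|\ \sigma_i\ \lambda_i|g_i(x)|\ \text{ for all } i\}.$$
Unions of cells are the semi-algebraic sets. Among them are algebraic subvarieties, rational domains of polydiscs, and Milnor fibres. The groups $\mathrm H^q_c(S_\sigma,\mathbb F_\ell)$ are finite ([Martin 2014]). We answer the quantitative form of the question:

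> Is the total dimension of these groups bounded in terms of $n$, $s$ and $d$ alone, by a polynomial of degree $n$ in $sd$?

**0.2.** Over the real numbers, such bounds go back to Oleĭnik and Petrovskiĭ, [Thom 1965] and [Milnor 1964]. For sign conditions on many polynomials they are due to [Warren 1968] and [Basu, Pollack and Roy 2005]. For the étale cohomology of *algebraic* sets in any characteristic, explicit bounds are given in [Katz 2001], and the correct order of growth in $d$ is obtained in [Wan and Zhang 2025].

**0.3.** In the non-archimedean setting, finiteness is usually proved through formal models and nearby cycles. The models depend on the coefficients of the polynomials, and wild ramification intervenes even when $K$ has characteristic zero. These proofs do not provide a bound.

**0.4.** The closest earlier result is that of [Basu and Patel 2021]. It concerns the Betti numbers of the *underlying topological spaces* of semi-algebraic sets. Using [Hrushovski and Loeser 2016], the authors obtain the optimal exponent of $s$, with a constant whose dependence on the degrees is not specified.

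In étale cohomology, [Orgogozo 2019] gives bounds independent of $\ell$ in algebraic families, and [Ito 2020] proves uniformity in $\ell$ for tubular neighbourhoods in rigid geometry. Quantitative estimates for algebraic sheaves are developed in [Sawin et al. 2023] and [Pan, Zhang and Zhang 2026]. I know of no earlier bound of order $(sd)^n$ for the cells $S_\sigma$, even for their number of connected components.

**0.5.** Our main result (4.1.1) is the inequality
$$\sum_\sigma\sum_q\dim \mathrm H^q_c(S_\sigma,\mathbb F_\ell)\ \leq\ \binom{16s+n}{n}\,d^n .$$
It holds for every $K$ and $\ell$ as above. Theorem 4.1.2 extends it to an arbitrary perverse sheaf, with $n$ replaced by the dimension of the support.

As in [Basu, Pollack and Roy 2005] and [Basu and Patel 2021], we first move the walls between the cells into general position. Here this means that their radii become multiplicatively independent modulo $|K^\times|$. An intersection of walls is then the fibre of an *algebraic* map over a *single point* of a Berkovich affine space. Wild inertia at that point has no higher cohomology with coefficients prime to the residue characteristic, and tame inertia costs a factor $2$ for each dimension.

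This reduces the problem to algebraic varieties without any model or alteration (2.1.2). We estimate those varieties by weak Lefschetz and Euler characteristics, following [Katz 2001], and by the perverse degeneration argument of [Wan and Zhang 2025].

**0.6.** The results have some limits. The constant $16$ has not been optimized. The hypothesis on $\ell$ is necessary: in residue characteristic $p$, the group $\mathrm H^1(-,\mathbb F_p)$ of a closed disc is infinite. Finally, our bounds control the cohomology of the underlying topological spaces only in degrees $0$ and $1$ (5.1.2).

## 1. Definitions and topological preliminaries

**1.1. Cohomology of locally closed subsets.**

**1.1.1.** We fix $K$ and $\ell$ as in 0.1 and put $\Lambda=\mathbb F_\ell$. We omit Tate twists, and we assume $n,d\geq1$. For a power series $F$, the coefficient of $u^n$ is written $[u^n]F$.

Let $X$ be a separated $K$-scheme of finite type. The space $|X^{\mathrm{an}}|$ is Hausdorff and locally compact. Let $\tau$ be the morphism from the étale site of $X^{\mathrm{an}}$ to $|X^{\mathrm{an}}|$. For $\mathscr F\in D^b_c(X,\Lambda)$ and a locally closed subset $S\subseteq|X^{\mathrm{an}}|$, put
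$$\mathrm R\Gamma_c(S,\mathscr F)=\mathrm R\Gamma_c\big(S,(\mathrm R\tau_\star\mathscr F^{\mathrm{an}})_{|S}\big),\qquad 
\mathrm R\Gamma(S,\mathscr F)=\mathrm R\Gamma\big(S,(\mathrm R\tau_\star\mathscr F^{\mathrm{an}})_{|S}\big).$$
This is the étale cohomology of the germ $(X^{\mathrm{an}},S)$. We write $b_c(S,\mathscr F)$ and $b(S,\mathscr F)$ for the total dimensions, which lie a priori in $\mathbb N\cup\{\infty\}$. The same notation is used for schemes. If the coefficients are omitted in §§4–5, they are $\Lambda$.

**1.1.2.** We use the following results of [Berkovich 1993], for sheaves of $\Lambda$-modules.

(a) The stalk of $\mathrm R\tau_\star\mathscr G$ at $x$ is the Galois cohomology of the field $\mathscr H(x)$ with values in the geometric stalk of $\mathscr G$ (4.2.4).

(b) Cohomology with compact support satisfies the Leray formulas for $\mathrm R\tau_\star$ and for $\mathrm R\varphi_!$ (§5.2).

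(c) The geometric stalks of $\mathrm R\varphi_!$ are the compactly supported cohomology of the geometric fibres (5.3.1). The functor $\mathrm R\Gamma_c$ is invariant under extension of the algebraically closed ground field (7.7.1).

(d) Algebraic and analytic cohomology with compact support agree (§7.1).

Let $\Lambda_S$ be the constant sheaf on $S$, extended by zero. By (a) and (b),
$$\mathrm R\Gamma_c(S,\mathscr F)=\mathrm R\Gamma_c(X^{\mathrm{an}},\mathscr F^{\mathrm{an}}\otimes\tau^\star\Lambda_S).$$

**1.2. Sorites.** We fix $\mathscr F$ and drop it from the notation. All subsets are locally closed.

**1.2.1.** If $Z$ is closed in $Y$, each of $b_c(Y)$, $b_c(Z)$, $b_c(Y\smallsetminus Z)$ is at most the sum of the other two.

**1.2.2.** Let $h:Y\to\mathbb R$ be continuous. Then
$$b_c(\{h>0\})\leq b_c(Y)+b_c(\{h=0\}),\qquad b_c(\{h\geq0\})\leq b_c(Y)+b_c(\{h=0\}).$$
The first inequality holds because $\{h>0\}$ is open and closed in $\{h\neq0\}$. The second follows from the exact sequence
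$$0\to\Lambda_Y\to\Lambda_{\{h\geq0\}}\oplus\Lambda_{\{h\leq0\}}\to\Lambda_{\{h=0\}}\to0.$$

**1.2.3.** Let $(U_\nu)$ be an increasing sequence of open sets with union $U$, and $(Z_\nu)$ a decreasing sequence of closed sets with intersection $Z$. Then
$$b_c(U\cap Z)\leq\liminf_\nu b_c(U_\nu\cap Z_\nu).$$
Indeed, $\Lambda_{U\cap Z}$ is the colimit of the sheaves $\Lambda_{U_\nu}\otimes\Lambda_{Z_\nu}$, as one sees on stalks, and $\mathrm H^q_c$ commutes with filtered colimits.

**1.2.4.** Suppose that $S$ is the union of compact sets $E_\nu$, each contained in the interior of the next relative to $S$, and that every $b_c(E_\nu)$ is finite. Then
$$b(S)\leq\liminf_\nu b_c(E_\nu).$$
Indeed, $\mathrm R\Gamma(S)=\mathrm R\lim\mathrm R\Gamma(E_\nu)$, and the Mittag-Leffler condition gives $\mathrm H^q(S)=\lim\mathrm H^q(E_\nu)$. Any finite-dimensional subspace of this limit injects into $\mathrm H^q(E_\nu)$ for all large $\nu$.

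**1.3. Cells.** Given $f_i,g_i\in\mathscr O(X)$ and $\lambda_i>0$ for $1\leq i\leq s$, define the cells $S_\sigma\subseteq|X^{\mathrm{an}}|$ as in 0.1.

**1.3.1. Lemma.** *If a locally closed set $S$ is a union of cells, then $b_c(S)\leq\sum_{S_\sigma\subseteq S}b_c(S_\sigma)$.*

*Proof.* The points of $S$ at which at least $e$ of the equalities $|f_i|=\lambda_i|g_i|$ hold form a closed subset $S^e$ of $S$. Strict inequalities are open conditions, so the cells contained in $S^e\smallsetminus S^{e+1}$ are open and closed in it. Apply 1.2.1. $\square$

## 2. Cutting along generic radii

**2.1. Statement.**

**2.1.1.** Keep the notation of 1.3. A **selection** $\varepsilon$ is the choice, for each $i$, of one of the following five lists of functions.

| list | empty | $(f_i/g_i)$ | $(f_i)$ | $(g_i)$ | $(f_i,g_i)$ |
|---|---|---|---|---|---|
| weight | $1$ | $8$ | $4$ | $4$ | $32$ |

Let $w(\varepsilon)$ be the product of the weights and $j(\varepsilon)$ the total length of the lists. Let $X_\varepsilon\subseteq X$ be the open subscheme where the denominators of the selected quotients are invertible. The selected functions define a morphism
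$$\varphi_\varepsilon:X_\varepsilon\to\mathbf A^{j(\varepsilon)}_K .$$
We denote its geometric generic fibre by $V_\varepsilon$.

**2.1.2. Theorem.** *For every $\mathscr F\in D^b_c(X,\Lambda)$,*
$$\sum_\sigma b_c(S_\sigma,\mathscr F)\ \leq\ \sum_\varepsilon w(\varepsilon)\,b_c(V_\varepsilon,\mathscr F).$$

The right-hand side involves neither the $\lambda_i$ nor the absolute value of $K$. The rest of this section proves the theorem.

**2.2. First reductions.**

**2.2.1.** *Reduction to a countable value group.* The scheme $X$, the complex $\mathscr F$ and the functions are defined over a countable algebraically closed subfield of $K$. Let $K_0$ be its completion. The cells over $K$ are the inverse images of the cells over $K_0$. By 1.1.2 (c), we may therefore assume that $|K^\times|$ is countable.

Call a tuple of positive real numbers **generic** if it is linearly independent in the $\mathbb Q$-vector space $\mathbb R_{>0}/|K^\times|$. Since $|K^\times|$ is countable, generic tuples are dense.

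**2.2.2.** *Moving the walls.* Choose a generic tuple $(\rho_i,\rho_i',\eta_i,\eta_i')_{1\leq i\leq s}$ with $\rho_i>\lambda_i$ and $\rho_i'>1/\lambda_i$. Put
$$O_i^+=\{|f_i|>\max(\rho_i|g_i|,\eta_i)\},\qquad O_i^-=\{|g_i|>\max(\rho_i'|f_i|,\eta_i')\},$$
and let $M_i$ be the complement of $O_i^+\cup O_i^-$. Define $S'_\sigma$ like $S_\sigma$, with $O_i^-$, $M_i$, $O_i^+$ in place of the conditions $<$, $=$, $>$.

Let the tuple decrease to $(\lambda_i,1/\lambda_i,0,0)_i$ through generic tuples. Then:

- $O_i^+$ increases to $\{|f_i|>\lambda_i|g_i|\}$;
- $O_i^-$ increases to $\{|f_i|<\lambda_i|g_i|\}$;
- $M_i$ decreases to $\{|f_i|=\lambda_i|g_i|\}$.

By 1.2.3, it suffices to prove 2.1.2 for the sets $S'_\sigma$ attached to a fixed generic tuple.

**2.3. Dévissage.** Fix an index $i$ and omit it. Define six locally closed sets:
$$A^+=\{|f|=\rho|g|\neq0\},\qquad B^+=\{|f|=\eta\},\qquad C^+=A^+\cap B^+,$$
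$$A^-=\{|g|=\rho'|f|\neq0\},\qquad B^-=\{|g|=\eta'\},\qquad C^-=A^-\cap B^-.$$

**2.3.1. Lemma.** *Let $Y\subseteq|X^{\mathrm{an}}|$ be locally closed, and write $\langle T\rangle=b_c(Y\cap T,\mathscr F)$. Then*
$$\langle O^-\rangle+\langle M\rangle+\langle O^+\rangle\ \leq\ \langle Y\rangle+\sum_\pm\big(2\langle A^\pm\rangle+2\langle B^\pm\rangle+4\langle C^\pm\rangle\big).$$

*Proof.* Put $W^+=\{|f|=\max(\rho|g|,\eta)\}$ and $W^-=\{|g|=\max(\rho'|f|,\eta')\}$. The closed sets $O^+\cup W^+$ and $O^-\cup W^-$ are disjoint. Indeed, a common point would satisfy $|f|\geq\rho\rho'|f|$ and $|f|>0$, whereas $\rho\rho'>1$.

Thus $W=W^+\sqcup W^-$ is closed and contained in $M$. Its complement is the disjoint union of the open sets $O^-$, $M\smallsetminus W$ and $O^+$. Two applications of 1.2.1 give
$$\langle O^-\rangle+\langle M\rangle+\langle O^+\rangle\leq\langle Y\rangle+2\langle W^+\rangle+2\langle W^-\rangle .$$

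The set $W^+$ is the disjoint union of its open subset $A^+\cap\{|f|>\eta\}$ and its closed subset $B^+\cap\{\rho|g|\leq\eta\}$. By 1.2.2, the first contributes at most $\langle A^+\rangle+\langle C^+\rangle$ and the second at most $\langle B^+\rangle+\langle C^+\rangle$. Hence
$$\langle W^+\rangle\leq\langle A^+\rangle+\langle B^+\rangle+2\langle C^+\rangle .$$
The same argument applies to $W^-$. $\square$

**2.3.2.** Apply the lemma to each index in turn, taking for $Y$ the intersection of the sets attached to the other indices. This gives
$$\sum_\sigma b_c(S'_\sigma,\mathscr F)\leq\sum_{(T_1,\dots,T_s)}\Big(\prod_i v(T_i)\Big)\,b_c(T_1\cap\dots\cap T_s,\mathscr F).$$
Here $T_i$ runs through $|X^{\mathrm{an}}|$, $A_i^\pm$, $B_i^\pm$, $C_i^\pm$, and $v(T_i)$ equals $1$, $2$, $2$, $4$ respectively.

**2.4. The fibre over a point with generic radii.**

**2.4.1. Lemma.** *Let $\varphi:U\to\mathbf A^j_K$ be a separated morphism of finite type with geometric generic fibre $V$, and let $\mathscr F\in D^b_c(U,\Lambda)$. Let $(r_1,\dots,r_j)$ be generic, and put $T=\{|\varphi_1|=r_1,\dots,|\varphi_j|=r_j\}\subseteq|U^{\mathrm{an}}|$. Then*
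$$b_c(T,\mathscr F)\leq2^j\,b_c(V,\mathscr F).$$

*Proof.* Consider a point of $\mathbf A^{j,\mathrm{an}}_K$ with $|t_a|=r_a$ for all $a$. At this point, the nonzero terms of any polynomial have pairwise distinct absolute values. So there is exactly one such point $y$, given by
$$\Big|\sum c_\alpha t^\alpha\Big|=\max|c_\alpha|r^\alpha .$$
It lies over the generic point of $\mathbf A^j_K$, and $T$ is the fibre of $\varphi^{\mathrm{an}}$ over $y$.

The field $\mathscr H(y)$ has the same residue field as $K$, which is algebraically closed. Its value group is $|K^\times|\times\mathbb Z^j$, and $|K^\times|$ is divisible. By ramification theory, its absolute Galois group $\Gamma$ has a closed normal subgroup $\Gamma'$ of order prime to $\ell$ with $\Gamma/\Gamma'\simeq\mathbb Z_\ell^j$. For a finite $\Lambda[\Gamma]$-module $N$, the Koszul complex of $j$ commuting operators on $N^{\Gamma'}$ therefore computes $\mathrm R\Gamma(\Gamma,N)$. Hence
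$$\sum_q\dim\mathrm H^q(\Gamma,N)\leq2^j\dim N .$$

By 1.1.2 (c) and (d), the complex $\mathrm R\varphi^{\mathrm{an}}_!(\mathscr F^{\mathrm{an}}\otimes\tau^\star\Lambda_T)$ is supported at $y$, with geometric stalk $\mathrm R\Gamma_c(V,\mathscr F)$. By 1.1.2 (a) and (b), there is a spectral sequence
$$\mathrm H^q\big(\Gamma,\mathrm H^{q'}_c(V,\mathscr F)\big)\Rightarrow\mathrm H^{q+q'}_c(T,\mathscr F).$$
The lemma follows. $\square$

**2.5. End of the proof of 2.1.2.** To $(T_1,\dots,T_s)$ attach a selection $\varepsilon$, by choosing:

- the empty list if $T_i$ is the whole space;
- $(f_i/g_i)$ if $T_i=A_i^\pm$;
- $(f_i)$ if $T_i=B_i^+$, and $(g_i)$ if $T_i=B_i^-$;
- $(f_i,g_i)$ if $T_i=C_i^\pm$.

Then $\bigcap T_i$ is the subset of $|X_\varepsilon^{\mathrm{an}}|$ where the components of $\varphi_\varepsilon$ have prescribed absolute values. For $A_i^+,A_i^-,B_i^+,B_i^-,C_i^+,C_i^-$ these values are respectively
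$$\rho_i,\quad 1/\rho_i',\quad \eta_i,\quad \eta_i',\quad(\eta_i,\eta_i/\rho_i),\quad(\eta_i'/\rho_i',\eta_i').$$
The resulting tuple is generic. By 2.4.1,
$$b_c\Big(\bigcap T_i,\mathscr F\Big)\leq2^{j(\varepsilon)}b_c(V_\varepsilon,\mathscr F).$$

Insert this in 2.3.2. The list $(f_i/g_i)$ receives the weight $2\cdot2\cdot2=8$. Each of $(f_i)$ and $(g_i)$ receives $2\cdot2=4$. The list $(f_i,g_i)$ receives $2\cdot4\cdot4=32$. These are the weights of 2.1.1. $\square$

## 3. Betti numbers of the algebraic fibres

In this section we work over any algebraically closed field in which $\ell$ is invertible. "General" means lying in a suitable dense open subset of the parameter space. We use Artin's theorem in its perverse form: for an affine morphism $\pi$, the functor $\mathrm R\pi_\star$ is right $t$-exact and $\mathrm R\pi_!$ is left $t$-exact ([BBD 1982, 4.1.1–2]).

**3.1. Weak Lefschetz and degeneration.**

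**3.1.1. Lemma.** *Let $\mathscr G\in{}^pD^{\leq0}(\mathbf A^n,\Lambda)$ and let $Y$ be a general hypersurface of a given positive degree. Then $\mathscr G_{|Y}[-1]$ lies in ${}^pD^{\leq0}$, and it is perverse if $\mathscr G$ is. The Gysin map*
$$\mathrm H^{q-1}_c(Y,\mathscr G[-1])\to\mathrm H^q_c(\mathbf A^n,\mathscr G)$$
*is surjective for $q\geq1$ and bijective for $q\geq2$.*

*Proof.* Extend $\mathscr G$ by zero to $\mathbf P^n$, and let $\iota:\overline Y\to\mathbf P^n$ be the inclusion of the closure. The universal hypersurface is smooth over $\mathbf P^n$. Relative purity and generic base change ([Th. finitude, 1.9]) therefore give $\iota^!\mathscr G\simeq\iota^\star\mathscr G[-2]$ for general $Y$.

The assertions about perversity follow from this and from the fact that $Y$ meets the supports properly. Finally, $\mathbf P^n\smallsetminus\overline Y$ is affine, so $\mathrm H^q(\mathbf P^n\smallsetminus\overline Y,\mathscr G)=0$ for $q>0$. The localization sequence gives the last assertion. $\square$

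**3.1.2.** A subscheme of $\mathbf A^n$ is **of type $(j,k)$** if it is given as
$$V=\{F_1=\dots=F_j=0,\ \ G_1\cdots G_k\neq0\},$$
where all the $F_i$ and $G_i$ have degree at most $d$.

**3.1.3. Lemma** (compare [Wan and Zhang 2025]). *Let $\mathscr P$ be perverse on $\mathbf A^n$ and let $V$ be of type $(j,k)$. Then $\mathrm H^q_c(V,\mathscr P[-j])=0$ for $q<0$. The dimension of $\mathrm H^0_c(V,\mathscr P[-j])$ is at most its value for a general subscheme of type $(j,k)$.*

*Proof.* Join the tuple defining $V$ to a general tuple by an affine line $D$, and let $\pi:\mathscr V\to D$ be the resulting family. The scheme $\mathscr V$ is cut out by $j$ equations in an affine open subset of $\mathbf A^n\times D$.

Restriction to the zero locus of one function has perverse amplitude $[-1,0]$ ([BBD 1982, 4.1.10]). Hence $(\mathscr P\boxtimes\Lambda[1])_{|\mathscr V}[-j]$ lies in ${}^pD^{\geq0}$. Since $\pi$ is affine, so does its image $\mathscr K$ under $\mathrm R\pi_!$.

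On the curve $D$, this implies that $\mathscr H^q(\mathscr K)=0$ for $q<-1$ and that $\mathscr H^{-1}(\mathscr K)$ has no nonzero section with finite support. Every stalk of $\mathscr H^{-1}(\mathscr K)$ thus injects into the geometric generic stalk. The stalk of $\mathscr K$ at $t$ is $\mathrm R\Gamma_c(\mathscr V_t,\mathscr P[-j])[1]$, which proves the lemma. $\square$

**3.2. Reduction to general complete intersections.**

**3.2.1.** Let $\mathscr P$ be perverse on $\mathbf A^n$. Let $H_a$ be a general affine subspace of codimension $a$, and $Z_r$ the intersection of $r$ general hypersurfaces of degree $d$. Put
$$\mathscr P_a=\mathscr P_{|H_a}[-a],\qquad \gamma(\mathscr P)=\sum_{a=0}^n b_c(H_a,\mathscr P),\qquad\beta_r(\mathscr P)=\dim\mathrm H^0_c(Z_r,\mathscr P[-r]).$$
By 3.1.1, $\mathscr P_a$ is perverse on $H_a\simeq\mathbf A^{n-a}$. The number $\gamma(\mathscr P)$ is a variant of the complexity of [Sawin et al. 2023]. It is unchanged by extension of the ground field, and $\gamma(\mathscr P_a)\leq\gamma(\mathscr P)$.

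**3.2.2. Proposition.** *Let $V$ be of type $(j,k)$, and assume $\mathscr P_{|V}[-j]\in{}^pD^{\leq0}$. Then*
$$b_c(V,\mathscr P)\leq\sum_{a=0}^n\sum_{i=0}^k\binom ki\,\beta_{j+i}(\mathscr P_a).$$

*Proof.* The groups $\mathrm H^a_c(V,\mathscr P[-j])$ vanish for $a<0$ by 3.1.3, and for $a>n$ by the support condition. For $0\leq a\leq n$, apply 3.1.1 to $a$ successive hyperplanes, starting from the extension by zero of $\mathscr P_{|V}[-j]$. This gives
$$\dim\mathrm H^a_c(V,\mathscr P[-j])\leq\dim\mathrm H^0_c(V\cap H_a,\mathscr P_a[-j]).$$
By 3.1.3, the right-hand side is at most $\dim\mathrm H^0_c(V',\mathscr P_a[-j])$, where $V'\subseteq H_a$ is general of type $(j,k)$.

For $I\subseteq\{1,\dots,k\}$, let $Z_I\subseteq H_a$ be defined by the $j$ equations of $V'$ together with $G_i=0$ for $i\in I$. There is a resolution
$$0\to\Lambda_{V'}\to\Lambda_{Z_\emptyset}\to\bigoplus_{|I|=1}\Lambda_{Z_I}\to\bigoplus_{|I|=2}\Lambda_{Z_I}\to\cdots.$$
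Hence $\dim\mathrm H^0_c(V',\mathscr P_a[-j])$ is at most
$$\sum_I\dim\mathrm H^{-|I|}_c(Z_I,\mathscr P_a[-j])=\sum_I\beta_{j+|I|}(\mathscr P_a).\qquad\square$$

**3.3. Euler characteristics.**

**3.3.1.** For $\mathscr G\in D^b_c(\mathbf A^n,\Lambda)$, there is a class $c(\mathscr G)\in\mathbb Z[h]/(h^{n+1})$ such that, for general hypersurfaces $Y_1,\dots,Y_r$ of degrees $e_1,\dots,e_r$,
$$\chi_c(Y_1\cap\dots\cap Y_r,\mathscr G)=[h^n]\Big(c(\mathscr G)\prod_i\frac{e_ih}{1+e_ih}\Big).$$
For $\mathscr G=\Lambda$ this is the classical Chern class formula, with $c(\Lambda)=(1+h)^n$. Only that case is needed for Theorem 4.1.1.

In general, extend $\mathscr G$ by zero to $\mathbf P^n$. General hypersurfaces are properly transversal to the singular support. The formula then follows from the compatibility of characteristic cycles with properly transversal pull-back and from the index formula ([Saito 2017, 7.6 and 7.13]).

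Put $z=h/(1+h)$. Then $dh/(1+dh)=dz/(1+(d-1)z)$. Expanding the $r$-th power in $z$ gives, for $r\geq1$,
$$\chi_c(Z_r,\mathscr G)=\sum_{a=r}^n(-1)^{a-r}c_{a,r}\,\chi_c(H_a,\mathscr G),\qquad c_{a,r}=\binom{a-1}{r-1}d^r(d-1)^{a-r}.\tag{1}$$

**3.3.2.** For a perverse sheaf $\mathscr P$, Lemmas 3.1.3 and 3.1.1 give
$$\mathrm H^q_c(Z_r,\mathscr P[-r])=0\ \ (q<0),\qquad \mathrm H^q_c(Z_r,\mathscr P[-r])\simeq\mathrm H^{q+r}_c(\mathbf A^n,\mathscr P)\ \ (q>0).\tag{2}$$

**3.3.3. Proposition.**

(i) *For all $n,r\geq0$, with $x=du$,*
$$\beta_r(\Lambda_{\mathbf A^n}[n])\leq[u^n]\Big(\frac{x}{1-x}\Big)^r .$$

(ii) *If $\mathscr P$ is perverse with support of dimension at most $m$, then $\beta_r(\mathscr P)\leq(2d)^m\gamma(\mathscr P)$ for all $r\geq0$.*

*Proof.* (i) For $r=0$, both sides equal $1$ if $n=0$ and $0$ otherwise. For $r>n$, both vanish. For $1\leq r\leq n$, the right-hand side is $\binom{n-1}{r-1}d^n$, and equality holds for $r=n$ by Bézout's theorem.

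Fix $r\geq1$. For $n\geq r$, put $\mu_n=(-1)^{n-r}\big(\chi_c(Z_r)-1\big)$, where $Z_r\subseteq\mathbf A^n$. Then $\mu_r=d^r-1\geq0$. For $n>r$, formula (2) gives $\mu_n=\beta_r(\Lambda_{\mathbf A^n}[n])\geq0$, and formula (1) gives $\mu_n+\mu_{n-1}=c_{n,r}$. Therefore
$$\mu_n\leq c_{n,r}\leq\binom{n-1}{r-1}d^n .$$

(ii) The case $r=0$ is clear. Let $r\geq1$. Since $\mathscr P_a=0$ for $a>m$, formulas (1) and (2) give
$$\beta_r(\mathscr P)\leq b_c(\mathbf A^n,\mathscr P)+|\chi_c(Z_r,\mathscr P)|\leq b_c(H_0,\mathscr P)+\sum_{a=r}^m c_{a,r}\,b_c(H_a,\mathscr P).$$
It remains to note that $c_{a,r}\leq(2d)^m$ for $a\leq m$. $\square$

## 4. The main inequalities

**4.1. Statements.** We return to the situation of 0.1: the $f_i$ and $g_i$ are polynomials of degree at most $d$ on $\mathbf A^n_K$.

**4.1.1. Theorem.** *One has*
$$\sum_\sigma b_c(S_\sigma,\mathbb F_\ell)\leq\binom{16s+n}{n}\,d^n .$$
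*The same bound holds for $b_c(S,\mathbb F_\ell)$, for every locally closed union $S$ of cells.*

**4.1.2. Theorem.** *Let $\mathscr P$ be a perverse $\mathbb F_\ell$-sheaf on $\mathbf A^n_K$ whose support has dimension at most $m$. Then*
$$\sum_\sigma b_c(S_\sigma,\mathscr P)\leq\binom{16s+m}{m}\,(8d)^m\,\gamma(\mathscr P).$$

No tameness is required of $\mathscr P$, and the factor in front of $\gamma(\mathscr P)$ does not depend on $n$.

**4.2. Proofs.**

**4.2.1.** *The fibres $V_\varepsilon$.* Let $\varepsilon$ be a selection of total length $j$ containing $k$ quotients. Let $L$ be an algebraic closure of $K(t_1,\dots,t_j)$. Then $V_\varepsilon$ is a subscheme of $\mathbf A^n_L$ of type $(j,k)$. Indeed, a quotient contributes an equation $f_i-tg_i=0$ and the inequation $g_i\neq0$. Every other selected function contributes an equation $f_i-t=0$ or $g_i-t=0$.

Let $\mathscr P$ be perverse on $\mathbf A^n_K$. The support of $\mathscr H^q(\mathscr P)$ has dimension at most $-q$, so its generic fibre over $\mathbf A^j_K$ has dimension at most $-q-j$. Thus $\mathscr P_{|V_\varepsilon}[-j]\in{}^pD^{\leq0}$, and 3.2.2 applies to $V_\varepsilon$.

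**4.2.2.** *Proof of 4.1.1.* Take $\mathscr P=\Lambda[n]$ and $x=du$. By 3.2.2 and 3.3.3 (i),
$$b_c(V_\varepsilon)\leq\sum_{a=0}^n[u^{n-a}]\Big(\frac x{1-x}\Big)^j\Big(1+\frac x{1-x}\Big)^k=[u^n]\,\frac{x^j}{(1-u)(1-x)^{j+k}} .$$
Summing over the selections with their weights, Theorem 2.1.2 gives
$$\sum_\sigma b_c(S_\sigma)\leq[u^n]\,\frac{\Phi(x)^s}{1-u},\qquad\Phi(x)=1+\frac{8x}{(1-x)^2}+\frac{8x}{1-x}+\frac{32x^2}{(1-x)^2}.$$

For $e\geq1$, the coefficient of $x^e$ in $\Phi$ is $40e-24$. This is at most $\binom{e+15}{15}$: both equal $16$ for $e=1$, and the binomial coefficient then increases by at least $120$ at each step.

So $\Phi(x)\leq(1-x)^{-16}$ coefficientwise. Also $(1-u)^{-1}\leq(1-du)^{-1}$ coefficientwise. Hence
$$\sum_\sigma b_c(S_\sigma)\leq[u^n](1-du)^{-16s-1}=\binom{16s+n}{n}d^n .$$
The assertion about unions of cells follows from 1.3.1. $\square$

**4.2.3.** *Proof of 4.1.2.* If $j(\varepsilon)>m$, then $\mathscr P_{|V_\varepsilon}=0$. Otherwise $k\leq j\leq m$, and 3.2.2 and 3.3.3 (ii) give
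$$b_c(V_\varepsilon,\mathscr P)\leq(m+1)\,2^k\,(2d)^m\gamma(\mathscr P)\leq(8d)^m\gamma(\mathscr P).$$
Moreover,
$$\sum_{j(\varepsilon)\leq m}w(\varepsilon)=[u^m]\frac{(1+16u+32u^2)^s}{1-u}\leq[u^m](1-u)^{-16s-1}=\binom{16s+m}{m}.$$
Apply 2.1.2. $\square$

**4.3. An example.** Suppose $s\geq n$. Take $g_i=0$, and take the $f_i$ general of degree $d$. Each cell with exactly $n$ equalities, and $f_i\neq0$ for the other indices, consists of $d^n$ points. So the sum in 4.1.1 is at least $\binom sn d^n$. On the other hand, with $\mathrm e=\exp(1)$,
$$\binom{16s+n}{n}\leq\Big(\frac{17\,\mathrm e\,s}{n}\Big)^n\leq47^n\binom sn .$$
Theorem 4.1.1 is therefore optimal in $n$, $s$ and $d$ simultaneously, up to a factor $47^n$.

## 5. Applications

**5.1. Cohomology without supports.**

**5.1.1. Proposition.** *In the situation of 0.1,*
$$\sum_\sigma b(S_\sigma,\mathbb F_\ell)\leq\binom{80s+17n}{n}\,d^n .$$

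*Proof.* Let $z_1,\dots,z_n$ be the coordinates. For $\nu\geq1$, let $E_{\sigma,\nu}\subseteq S_\sigma$ be defined by $|z_a|\leq\nu$ for all $a$, together with:

- $|f_i|\geq(\lambda_i+1/\nu)|g_i|$ and $|f_i|\geq1/\nu$, whenever $\sigma_i$ is $>$;
- $|g_i|\geq(1/\lambda_i+1/\nu)|f_i|$ and $|g_i|\geq1/\nu$, whenever $\sigma_i$ is $<$.

These sets are compact and exhaust $S_\sigma$ as in 1.2.4. For fixed $\nu$, they are pairwise disjoint, and each is a union of cells of one family of $5s+n$ comparisons. By 1.3.1 and 4.1.1, the sum $\sum_\sigma b_c(E_{\sigma,\nu})$ satisfies the stated bound. Conclude by 1.2.4. $\square$

**5.1.2.** Since $\tau_\star\Lambda=\Lambda$, the sheaf cohomology of the topological space $S_\sigma$ with values in $\Lambda$ maps to $\mathrm H^q(S_\sigma,\Lambda)$ bijectively for $q=0$ and injectively for $q=1$. In particular, the cells have at most $\binom{80s+17n}{n}d^n$ connected components in all. This is the analogue of Warren's theorem.

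**5.2. Milnor fibres.**

**Proposition.** *Let $T$ be a Noetherian scheme on which $\ell$ is invertible. Let $X\subseteq\mathbf A^n_T$ be a closed subscheme defined by any number of equations of degree at most $d$.*

(i) *If $T$ is a henselian trait, every geometric stalk of the complex of nearby cycles $\mathrm R\Psi\,\mathbb F_\ell$ has total dimension at most*
$$\binom{33n+16}{n}d^n\leq(134\,d)^n .$$

(ii) *For general $T$, the same bound holds for the stalks of the nearby cycles of $X\to T$ whenever their formation commutes with base change.*

By [Orgogozo 2006, 2.1], the hypothesis of (ii) is satisfied after a modification of $T$.

*Proof.* (i) Nearby cycles are invariant under change of trait ([Th. finitude, 3.7]). We may therefore assume that $T$ is complete with algebraically closed residue field, and that the point $x$ under consideration is the origin of the special fibre of $\mathbf A^n_T$. Let $K$ be the completed algebraic closure of the function field of $T$.

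By [Berkovich 1996, 3.5], the stalk at $x$ is the cohomology of the tube
$$\{y\in X_K^{\mathrm{an}}\ :\ |z_a(y)|<1\text{ for all }a\}.$$
As a set, $X_K$ is cut out by $n+1$ general linear combinations of its equations. The tube is thus exhausted by compact sets defined by these $n+1$ equations and the $n$ inequalities $|z_a|\leq1-1/\nu$, for $\nu\geq2$. Apply 4.1.1 with $s=2n+1$, then 1.2.4. Finally, $\binom{33n+16}{n}\leq(49\,\mathrm e)^n\leq134^n$.

(ii) A stalk is attached to a point of $X$ and a generization of its image in $T$. For the trivial generization the stalk is $\mathbb F_\ell$. Any other generization is realized by a morphism from a strictly henselian trait ([EGA II, 7.1.9]), and base change to that trait reduces to (i). $\square$

**5.3. Uniformly tame coefficients.** Let $X\subseteq\mathbf A^n_K$ be closed of dimension $m$, with closure $\overline X$ in $\mathbf P^n_K$. Fix a stratification $\mathfrak X$ of $X$ and an alteration $\alpha:X'\to\overline X$.

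Call a constructible $\mathbb F_\ell$-sheaf $\mathscr F$ on $X$ **admissible** if it is lisse on the strata of $\mathfrak X$ and its extension by zero to $\overline X$ becomes tame on $X'$, in the sense of [Orgogozo 2019, 1.3.1]. Constant sheaves are admissible. Let $\operatorname{rk}\mathscr F$ be the largest dimension of a stalk.

**Proposition.** *There is a constant $C$, depending only on $X\subseteq\mathbf A^n_K$, $\mathfrak X$ and $\alpha$, with the following property. For every prime $\ell$ invertible in the residue field, every admissible $\mathbb F_\ell$-sheaf $\mathscr F$, and every family of $s\geq1$ comparisons of degree at most $d$,*
$$\sum_\sigma b_c(S_\sigma\cap X^{\mathrm{an}},\mathscr F)\leq C\,(sd)^m\operatorname{rk}\mathscr F .$$

*Proof.* Refine $\mathfrak X$ so that its strata are smooth, connected and affine, and are the successive differences of a chain of closed subsets. Then $\mathscr F$ is an iterated extension of the sheaves $\mathscr F_Z$, where $\mathscr F_Z$ is the restriction to the stratum $Z$, extended by zero. The immersion $Z\to\mathbf A^n_K$ is affine, so $\mathscr F_Z[\dim Z]$ is perverse. By 4.1.2, it suffices to bound each $b_c(H_a,\mathscr F_Z)$ by a constant times $\operatorname{rk}\mathscr F$.

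We use [Orgogozo 2019, 3.1.1]. It concerns a proper morphism $\pi$ of quasi-excellent Noetherian schemes, together with a stratified alteration of its source. It provides an integer $N$, independent of $\ell$, with the following property: if $\mathscr G$ becomes tame on the alteration and lisse on its strata, then every stalk of $\mathrm R^q\pi_\star\mathscr G$ is an extension of at most $N$ subquotients of stalks of $\mathscr G$.

Let $\Pi$ be the space of $a$-tuples of affine linear forms, and let $\pi:\overline X\times\Pi\to\Pi$ be the projection. Let $\mathscr G$ be the pull-back of $\mathscr F$ to the incidence variety in $Z\times\Pi$, extended by zero. Tameness is stable under pull-back and subquotients, so $\mathscr G$ becomes tame on $X'\times\Pi$. It is lisse there on the strata of any stratification adapted to the inverse image of the incidence variety, and such a stratification can be chosen independently of $\mathscr F$. Hence
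$$b_c(H_a,\mathscr F_Z)\leq(2m+1)\,N\operatorname{rk}\mathscr F.\qquad\square$$
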